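\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\HxR}{\HH^2\times\RR}
\newcommand{\dg}{\partial_g}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\title[Geodesic boundaries of minimal surfaces]{On the geodesic boundaries of minimal surfaces in $\HxR$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to homeomorphisms of the equator, which closed subsets of the geodesic boundary of $\HxR$ bound properly embedded minimal surfaces. Those which contain the equator are determined exactly, and they bound entire graphs. In general the homeomorphism cannot be omitted: if the boundary of a minimal surface contains an equatorial point but not both Weyl chambers at that point, then it meets the equator in a set of Hausdorff dimension at least $\log 2/\log(1+\sqrt2)$. This constant is optimal.
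\end{abstract}

\maketitle

\section{Introduction}

The asymptotic Plateau problem in $\HxR$ goes back to Nelli and Rosenberg \cite{NR}. Most later work concerns the product compactification; see \cite{ST,Co3} for obstructions and \cite{Co1,Co2} for area-minimizing solutions. Kloeckner and Mazzeo \cite{KM} took up the problem in the geodesic compactification, whose boundary is a sphere ruled by Weyl chambers running from the equator to the two poles. Their oscillation theorem says that if the boundary of a properly embedded minimal surface contains an interior point of a chamber, then it contains the segment joining that point to the equator. They deduced the list of minimally fillable curves, filled every symmetric strip around the equator, and asked which closed sets can be filled \cite[Problem 2]{KM}. See \cite{NT} for constant mean curvature analogues. We know of no further restriction in the literature.

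Our first main result, Theorem \ref{theo:main}, answers their question up to homeomorphisms of the equator. There are exactly two more topological restrictions, one on the poles and one on the isolated equatorial points. For many sets no homeomorphism is needed. In particular, every closed set which contains the equator and satisfies these restrictions bounds an entire minimal graph.

Our second main result, Theorem \ref{theo:dimension}, shows that there is also a metric restriction. If the boundary contains an equatorial point $q$ but not both chambers at $q$, then its intersection with the equator has Hausdorff dimension at least
\[
\delta=\frac{\log 2}{\log(1+\sqrt2)}=0.786\ldots
\]
in every neighborhood of $q$. Theorem \ref{theo:sharp} shows that $\delta$ cannot be increased. Below this dimension we obtain an exact classification, Corollary \ref{coro:small}. We do not obtain an exact criterion for arbitrary closed sets, and Example \ref{ex:fat} shows that large dimension or measure is not sufficient.

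Several ideas come from earlier work. Sweeping by tall rectangles is the method of \cite{KM}. The metric restriction rests on the Jenkins--Serrin conditions, studied for ideal polygons by Collin and Rosenberg \cite{CR}; related conditions appear in Coskunuzer's work on the product boundary \cite{Co1}. Our extremal Cantor set comes from a tree of regular ideal quadrilaterals, as in \cite{CR}, and Lemma \ref{lem:gaps} is a relative of Newhouse's estimate of dimension by thickness \cite{PT}. Lemma \ref{lem:barrier} is a form of the barrier principle of Meeks and Yau \cite{MY}. Successive small modifications at infinity were used in $\HH^3$ by Mart\'{\i}n and White \cite{MW}.

\section{The geodesic compactification}

\subsection{Notation}
Write $X=\HxR$, with points $(p,t)$ and projection $\pr(p,t)=p$. Fix $o\in\HH^2$ and let $d(p)$ be the distance from $o$ to $p$. We identify $\partial\HH^2$ with the unit circle, with its chordal metric. For an arc $J$ with distinct endpoints, $|J|$ is the distance between the endpoints and $D_J$ is the open half-plane resting on $J$. The \emph{gaps} of a closed set $F\subset\partial\HH^2$ are the components of its complement, and $\conv F\subset\HH^2$ is its convex hull.

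\subsection{The geodesic boundary}
The geodesic boundary $\dg X$ is a sphere consisting of two poles $p^\pm$ and of the points $(q,r)\in\partial\HH^2\times\RR$. A sequence $(p_n,t_n)$ converges to $(q,r)$ if $p_n\to q$ and $t_n/d(p_n)\to r$. It converges to $p^\pm$ if $t_n/(1+d(p_n))\to\pm\infty$. The Weyl chamber $W^\pm(q)$ consists of $p^\pm$ and the points $(q,r)$ with $\pm r\ge0$.

The \emph{trace} of a closed set $K\subset\dg X$ is $E=\{q:(q,0)\in K\}$. The \emph{suspension} of $E$ is the union of the chambers $W^\pm(q)$, $q\in E$. A homeomorphism $f$ of $\partial\HH^2$ acts on $\dg X$ by $(q,r)\mapsto(f(q),r)$, fixing the poles.

Surfaces are nonempty and without boundary unless we say otherwise. As in \cite{KM}, they need not be connected. We write $\dg\Sigma$ for the set of limit points of $\Sigma$ in $\dg X$, and call its trace the trace of $\Sigma$. A set is \emph{minimally fillable} if it equals $\dg\Sigma$ for a properly embedded minimal surface $\Sigma$.

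\section{Barriers in $\HxR$}

\subsection{Known results}
A \emph{solution} is a function whose graph in $X$ is minimal. Besides the maximum principle, we use three facts.

First, every smooth function on $\partial\HH^2$ extends continuously to a unique entire solution \cite{NR}.

Second, we use the Jenkins--Serrin theorem in $\HH^2$ \cite{NR,MRR}. Let $Q$ be a compact convex geodesic polygon in which some sides, no two adjacent, are marked. Suppose that for every polygon whose vertices are among those of $Q$, the marked sides it contains make up less than half of its perimeter. Then there is a solution $v\ge0$ in $Q$ equal to $+\infty$ on the marked sides and to $0$ on the others. The comparison principle in $Q$ requires no condition at the vertices.

Third, a set which locally minimizes perimeter in $X$ has a smooth embedded minimal boundary. Every sequence of minimizers in an open set has a subsequence converging to a minimizer, with local Hausdorff convergence of the boundaries \cite{Si}. This applies to subgraphs of entire solutions, and locally to area-minimizing chains mod $2$ away from their boundaries.

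\subsection{Level sets and tall rectangles}
An open subset of $X$ with smooth boundary is \emph{concave} if its outer unit normal $\nu$ satisfies $\dv\nu\le0$. We also call concave any locally finite union of such sets.

Let $\theta$ be harmonic on $\HH^2$ and let $\Phi(p,t)=g(t)-\theta(p)$. Then
\begin{equation}\label{eq:level}
|\nabla\Phi|^2\Delta\Phi-\nabla^2\Phi(\nabla\Phi,\nabla\Phi)=g''\,|\nabla\theta|^2+\nabla^2\theta(\nabla\theta,\nabla\theta).
\end{equation}
Suppose that $0$ is a regular value of $\Phi$. The set $\{\theta(p)<g(t)\}$ is concave if \eqref{eq:level} is nonnegative on its boundary, and the boundary is minimal if \eqref{eq:level} vanishes there.

Let $\theta_J$ be $\pi$ times the harmonic measure of an arc $J$. At distance $\rho$ from $D_J$ we have $\theta_J=2\arctan e^{-\rho}$. Hence, with $e=\nabla\theta_J/|\nabla\theta_J|$,
\begin{equation}\label{eq:onegap}
|\nabla\theta_J|=\sin\theta_J,\qquad \nabla^2\theta_J(e,e)=\sin\theta_J\cos\theta_J.
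\end{equation}

Take $\theta=\pi-\theta_J$, and let $g''=-\sin g\cos g$ with $g(a)=0$ and $g'(a)=m\in(0,1)$. Let $b$ be the next zero of $g$. Then $R_m=\{a<t<b,\ \theta(p)<g(t)\}$ has minimal boundary; this is a tall rectangle \cite{Ha,ST}. Its closure lies in $D_J\times\RR$. As $m\to0$ it leaves every compact set, and as $m\to1$ it converges to
\[
\{p\in D_J,\ t>a+h(\rho)\},\qquad h(\rho)=\log\coth(\rho/2),
\]
where now $\rho$ is the distance to $\partial D_J$. The function $h(\rho)$ is itself a solution in $D_J$.

\begin{lemm}\label{lem:sweep}
Let $t_0\ge-\infty$, and let $\Sigma$ be a possibly empty minimal surface, properly immersed in $D_J\times(t_0,\infty)$, such that each $\Sigma\cap\{|t|\le\tau\}$ is bounded in $X$. Then $t\le t_0+h(\rho)$ on $\Sigma$. If $t_0=-\infty$, then $\Sigma$ is empty.
\end{lemm}

\begin{proof}
Fix $a>t_0$. For $m\le m_0<1$, the sets $\overline{R_m}\cap\Sigma$ lie in one compact subset of $\Sigma$, and they are empty for small $m$. At a first contact, $\Sigma$ would contain $\partial R_m$, which is unbounded and lies in a slab. So there is no contact. Let $m\to1$ and $a\to t_0$.
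\end{proof}

In particular, if an entire solution $u$ has continuous boundary values which are at most $c$ on a closed arc $J$, then
\begin{equation}\label{eq:bdry}
u\le c+h(\rho)\quad\text{on } D_J.
\end{equation}

\subsection{Minimal surfaces between barriers}

\begin{lemm}\label{lem:barrier}
Let $A$ and $A'$ be disjoint nonempty concave sets. Then there is an open set $\Omega\supset A$, disjoint from $A'$, whose boundary is a properly embedded minimal surface.

Suppose in addition that $\Gamma$ is a closed set disjoint from $\overline{A'}$. Suppose that, for some closed $c\subset A$, the set $\Gamma\setminus c$ is a minimal surface properly embedded in $X\setminus c$, all of whose components meet $A$. Then $\Omega$ can be chosen to contain $\Gamma$.
\end{lemm}

\begin{proof}
Every point lies in a ball $B$ such that
\[
\Per(G\cup A;B)\le\Per(G;B)\quad\text{whenever } (A\setminus G)\cap B\Subset B.
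\]
Indeed, suppose first that $A$ is smooth. Flowing $\partial A$ along a transverse Killing field extends $\nu$ to a unit field on $B$ with $\dv\nu\le0$, and we apply the divergence theorem to $A\setminus G$. For a union, add the smooth sets one at a time. Passing to complements, removing $A'$ likewise does not increase perimeter.

Let $G_R$ minimize perimeter in the ball $B_{R+1}$ among sets which contain $A$, miss $A'$, and equal $A$ outside $B_R$. Suppose that $G$ differs from $G_R$ only in a compact part of one of the small balls $B\subset B_R$. Then $(G\cup A)\setminus A'$ is admissible and has no more perimeter than $G$. So $G_R$ minimizes perimeter in $B$ without constraint. A limit as $R\to\infty$ gives $\Omega$.

For the second assertion, minimize instead the perimeter of $G$ in $X\setminus\Gamma$, plus the area of each side of $\Gamma\setminus c$ along which $G$ has boundary value $0$. Consider a small ball $B$ which $\Gamma$ divides into halves $B^\pm$. In $B$ this functional equals
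\[
\Per(G\cup B^-;B)+\Per(G\cup B^+;B).
\]
It is therefore lower semicontinuous. Since $B^\pm$ are concave in $B$, the previous argument shows that $G_R\cup B^\pm$, and hence $\Omega\cup B^\pm$, minimize perimeter in $B$.

By the strong maximum principle, near each point of $\Gamma\setminus c$ and on each side, $\Omega$ either fills that side or misses it. Both alternatives are open, and the first holds at points of $A$. By connectedness it holds everywhere, so $\Omega$ contains a neighborhood of $\Gamma$.
\end{proof}

\subsection{Sparse sets}
A nonempty perfect set $F\ne\partial\HH^2$ is \emph{sparse} if its gaps can be numbered $J_1,J_2,\dots$ so that
\[
\diam J_j\le e^{-2(L+j)}\dist(J_i,J_j)\qquad(i<j).
\]
Here $L\ge2$ is an absolute constant, fixed in the next proof. A closed arc is sparse. Put $\theta_F=\sum_j\theta_{J_j}$, and let $V(F)$ be the set of points at distance at least $2$ from every $D_{J_j}$.

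\begin{lemm}\label{lem:sparse}
There are $L$, $T>0$ and an even function $g$ on $[-T,T]$, decreasing strictly from $\pi/4$ to $0$ on $[0,T]$, such that for every sparse $F$ the set
\[
A(F)=\{(p,t): |t|<T,\ \theta_F(p)<g(t)\}
\]
is smooth and concave. The set $V(F)$ is connected, and $\theta_F\le4e^{-2}<\pi/4$ on it. Finally, $\conv F\times[-T,T]$ contains $A(F)$ and a properly embedded minimal surface.
\end{lemm}

\begin{proof}
Let $I,I'$ be the arcs between $J_i$ and $J_j$, $i<j$. The distance $\ell$ between $D_{J_i}$ and $D_{J_j}$ satisfies
\[
\sinh^2(\ell/2)=\frac{|I|\,|I'|}{|J_i|\,|J_j|}\ge\frac13e^{2(L+j)},
\]
because $|J_i|\le3\max(|I|,|I'|)$. Thus $\ell>2(L+j)$, and the $(L+j)$-neighborhoods of the $D_{J_j}$ are pairwise disjoint. Outside its neighborhood, $\theta_{J_j}\le2e^{-L-j}$. So at each point $p$ we can write $\theta_F=\theta_{J_j}+\theta'$, where $\theta'\ge0$ is harmonic and $\theta'(p)\le2e^{-L}$. This gives the bound on $V(F)$. Two points of $V(F)$ are joined by following the geodesic between them, with detours along the boundaries of the $2$-neighborhoods.

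Nonnegative harmonic functions on $\HH^2$ satisfy $|\nabla\theta|+|\nabla^2\theta|\le C\theta$. Choose $s_1>0$ and a smooth function $k$ on $[0,\pi/4]$ with $-Cs\le k(s)\le s/2$, equal to $-Cs$ for $s\le s_1$ and to $s/2$ for $s\ge2s_1$. If $s_1$ is small, then $\int_s^{\pi/4}k>0$ for all $s\in[0,\pi/4)$.

We have $\sin s\cos s>s/2$ on $[s_1,\pi/4]$. By \eqref{eq:onegap} and the smallness of $\theta'$, we can therefore fix $L$ so large that $\nabla\theta_F\ne0$ where $s_1\le\theta_F\le\pi/4$, and
\[
\nabla^2\theta_F(\nabla\theta_F,\nabla\theta_F)\ge k(\theta_F)|\nabla\theta_F|^2\quad\text{wherever }\theta_F\le\pi/4.
\]
Let $g''=-k(g)$ with $g(0)=\pi/4$ and $g'(0)=0$. Since $(g')^2=2\int_g^{\pi/4}k$, the function $g$ decreases to $0$ in a finite time $T$. Then $A(F)$ is smooth, and it is concave by \eqref{eq:level}.

On each $D_{J_j}$ we have $\theta_F>\pi/2$. The last assertion follows from Lemma \ref{lem:barrier}, with $A'$ the union of $\{|t|>T\}$ and the sets $D_{J_j}\times\RR$.
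\end{proof}

\begin{lemm}\label{lem:homeo}
Every nonempty perfect set $P\ne\partial\HH^2$ has a sparse image under some homeomorphism of $\partial\HH^2$. If $P$ is sparse, every open arc $U$ meeting $P$ contains a sparse subset of $P$.
\end{lemm}

\begin{proof}
Let $\mu$ be a nonatomic probability measure with support $P$. Add to it a uniform measure of mass $a_j>0$ on each gap $J_j$. Choose $a_j$ summable, and very small compared with the $\mu$-masses of the arcs between $J_j$ and $J_1,\dots,J_{j-1}$. These masses are positive because $P$ is perfect. A homeomorphism taking the resulting measure to a multiple of arc length makes $P$ sparse.

For the second assertion we may assume that $P\cap U$ contains no arc. Then $U$ contains infinitely many gaps. For $n$ large, take two of $J_1,\dots,J_n$ which are consecutive in $U$, and let $F$ be the part of $P$ between them. Number the outer gap of $F$ first, and the other gaps in their original order. No index increases, and the distance from an inner gap to the outer gap is its distance to one of the two chosen gaps. So $F$ is sparse.
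\end{proof}

\section{The trace of a minimal surface}

In the next three subsections $\Sigma$ is a properly immersed minimal surface, $K=\dg\Sigma$, and $E$ is its trace. Let $Z^\pm$ be the closed set of all $q$ with $W^\pm(q)\subset K$. Statements about $Z^+$ have mirror images for $Z^-$.

\subsection{Oscillations}
Part (a) below is the theorem of Kloeckner and Mazzeo. We reprove it because we need the estimate \eqref{eq:cone}.

\begin{prop}\label{prop:osc}
\begin{enumerate}
\item[(a)] If $(q,r)\in K$, then $(q,r')\in K$ for all $r'$ between $0$ and $r$.
\item[(b)] $E$ is the limit set of $\pr\Sigma$ in $\partial\HH^2$. It has at least two points, and $\pr\Sigma\subset\conv E$.
\item[(c)] If a closed arc $J$ misses $Z^+$, then $\Sigma$ is bounded above over each compact subset of $D_J$.
\item[(d)] If $Z^+$ is empty, then $p^+\notin K$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $(q,r)\notin K$ and $r>0$. For a small arc $I$ around $q$, the surface misses the graph $t=r\,d(p)$ over $D_I$. Lemma \ref{lem:sweep}, with $t_0=-\infty$, applies to the part of $\Sigma$ above this graph. Hence
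\begin{equation}\label{eq:cone}
t<r\,d(p)\quad\text{on }\Sigma\cap(D_I\times\RR).
\end{equation}
This and its mirror image prove (a), since $K$ is closed.

If $(q,0)\notin K$, these estimates hold for arbitrarily small $r$. Any sequence in $\Sigma$ with $p_n\to q$ would then converge to $(q,0)$. So $E$ is the limit set of $\pr\Sigma$. If a closed arc $J$ misses $E$, then $\pr\Sigma\cap D_J$ is bounded, hence empty by Lemma \ref{lem:sweep}. This proves (b).

Let $J$ miss $Z^+$. By \eqref{eq:cone} and compactness, there are $r$ and a compact $B\subset\HH^2$ such that $t<r\,d(p)$ on $\Sigma$ over $D_J\setminus B$. Take $t_0>\max_B r\,d$. The part of $\Sigma$ over $D_J$ where $t>\max(t_0,r\,d(p))$ lies over $B$ and is properly immersed in $D_J\times(t_0,\infty)$. So $t\le t_0+h(\rho)$ on it, which proves (c). If $Z^+$ is empty, (c) and \eqref{eq:cone} give $t\le C(1+d(p))$ on $\Sigma$, whence (d).
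\end{proof}

By (b), if $q\in E$ and $J$ is a closed arc around $q$, then some component of $\Sigma$ meets $D_J\times\RR$. The trace of that component meets $J$ and has at least two points. This will let us pass to connected surfaces.

\subsection{A Jenkins--Serrin inequality}

\begin{prop}\label{prop:JS}
Suppose that $\Sigma$ is connected. Let $J_1,\dots,J_k$, $k\ge2$, be disjoint closed arcs missing $E$, such that each of the complementary arcs $I_1,\dots,I_k$ meets $E$. Suppose that $\Sigma$ is bounded above over each compact subset of the closed ideal polygon spanned by their endpoints. Then
\begin{equation}\label{eq:JS}
|J_1|\cdots|J_k|\le|I_1|\cdots|I_k|.
\end{equation}
\end{prop}

The inequality is M\"obius invariant, since each endpoint occurs once on each side. We may therefore use Euclidean distances in a half-plane model.

\begin{proof}
Consider a counterexample with $k$ minimal. Then \eqref{eq:JS} holds for every proper subfamily of the $J_i$; for a single arc it is an equality.

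On each geodesic $\partial D_{J_i}$ take the two points at a large distance $R$ from $o$. These points span a convex $2k$-gon $Q$. Mark the sides which face the arcs $I_j$. Two vertices tending to $\xi$ and $\xi'$ are at distance $2R+2\log(|\xi-\xi'|/2)+o(1)$. So for large $R$, the Jenkins--Serrin condition holds for every inscribed polygon in which fewer than half of the sides are marked.

In any other inscribed polygon, marked and unmarked sides alternate. Let its marked sides face the arcs $I_j$, $j\in S$, and let $C_l$ be the arcs complementary to these $I_j$. The $J_i$ contained in one $C_l$ form a proper subfamily. Multiplying the corresponding inequalities gives
\[
\prod_i|J_i|\le\prod_l|C_l|\ \prod_{j\notin S}|I_j|.
\]
Since \eqref{eq:JS} fails, $\prod_{j\in S}|I_j|<\prod_l|C_l|$. For large $R$ this is the required condition. So there is a solution $v\ge0$ on $Q$ equal to $+\infty$ on the marked sides.

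By Proposition \ref{prop:osc}(b), the closure of $\pr\Sigma$ misses the closed half-planes $\overline{D_{J_i}}$. Since $\pr\Sigma$ is connected and accumulates on both $I_1$ and $I_2$, it meets the interior of $Q$. There $t$ is bounded above on $\Sigma$, so $t-v(p)$ attains a maximum on $\Sigma$. By the maximum principle, $\Sigma$ contains a vertical translate of the graph of $v$. This graph is unbounded above, a contradiction.
\end{proof}

\begin{coro}\label{coro:isolated}
If $q$ is an isolated point of $E$, then each of $Z^+$ and $Z^-$ contains $q$ and at least one other point.
\end{coro}

\begin{proof}
Suppose that $q\notin Z^+$, or that $Z^+=\{q\}$. In both cases Proposition \ref{prop:osc}(c) shows that $\Sigma$ is bounded above over compact subsets of $D_J$, for a small arc $J$ around $q$. Some component of $\Sigma$ has a trace containing $q$ and a point outside $J$. Take $J_1,J_2$ inside $J$ on the two sides of $q$, with fixed outer endpoints and with inner endpoints tending to $q$. Eventually \eqref{eq:JS} fails.
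\end{proof}

\subsection{Hausdorff dimension}

\begin{theo}\label{theo:dimension}
Let $\Sigma$ be a properly immersed minimal surface with trace $E$, and let $q\in E$. If $\dg\Sigma$ does not contain both $W^+(q)$ and $W^-(q)$, then $E\cap I$ has positive $\delta$-dimensional Hausdorff measure for every open arc $I\ni q$.
\end{theo}

The proof uses a combinatorial inequality. Divide an interval into consecutive subintervals of positive lengths $x_0,y_1,x_1,\dots,y_n,x_n$, and call those of lengths $y_i$ \emph{holes}. For $S\subset\{1,\dots,n\}$, remove the holes indexed by $S$. Let $\Pi(S)$ be the product of the lengths of the $|S|+1$ remaining intervals, divided by $\prod_{i\in S}y_i$.

\begin{lemm}\label{lem:gaps}
If $\Pi(S)\ge\kappa>0$ for all $S$, then $\sum_ix_i^\delta\ge\kappa^\delta$.
\end{lemm}

\begin{proof}
We use induction on $n$; the case $n=0$ is trivial.

Let $n=1$, and rescale so that $\kappa=1$. Then $x_0+y_1+x_1\ge1$ and $x_0x_1\ge y_1$, so $(1+x_0)(1+x_1)\ge2$. It suffices to prove that
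\[
\psi(x)=x^\delta+\Big(\frac{1-x}{1+x}\Big)^\delta\ge1\qquad(0\le x\le1).
\]
Equality holds at $0$, at $x_*=\sqrt2-1$ and at $1$. Put $\varepsilon=1-\delta\in(0,1/4)$. The derivative $\psi'$ has the sign of
\[
\chi(x)=\varepsilon\log\frac{1-x}{x}+(2-\varepsilon)\log(1+x)-\log2 .
\]
In turn, $\chi'$ has the sign of the quadratic $(2-\varepsilon)x(1-x)-\varepsilon(1+x)$, which is negative at $0$ and $1$ and positive at $x_*$. Also $\chi(0^+)=+\infty$, $\chi(x_*)=0$ and $\chi(1^-)=-\infty$. So the successive signs of $\psi'$ are $+,-,+,-$, with the middle change at $x_*$. Hence $\psi\ge1$.

Let $n\ge2$. Increase the larger of $y_1,y_2$ and decrease the smaller at the same rate. Then $\Pi(\varnothing)$ is constant and $\Pi(\{1,\dots,n\})$ increases. So the hypothesis persists until one of two events occurs.

The first is that the smaller hole disappears. We then have $n-1$ holes, and conclude by induction and the inequality $(x+x')^\delta\le x^\delta+(x')^\delta$.

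The second is that $\Pi(S)=\kappa$ for a nonempty proper subset $S$. Let $b_l$ be the lengths of the intervals left by $S$. Induction, applied to the holes in $S$, gives $\sum_lb_l^\delta\ge\kappa^\delta$. Let $\Pi_l$ be the function $\Pi$ of the $l$th interval, and $S'$ a set of holes inside that interval. Then
\[
\kappa\le\Pi(S\cup S')=\kappa\,\Pi_l(S')/b_l,
\]
so $\Pi_l(S')\ge b_l$. By induction, the $x_i^\delta$ in the $l$th interval add up to at least $b_l^\delta$. Summing over $l$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:dimension}]
Assume that $q\notin Z^+$. Shrink $I$ so that $\overline I$ misses $Z^+$, and regard it as a bounded interval in a half-plane model. Suppose that $E\cap I$ has zero $\delta$-dimensional measure, and hence empty interior. There are a component of $\Sigma$, with trace $E'$, and an interval $[a,b]\subset I$ with $a,b\notin E$, such that $E'$ has points both inside and outside $[a,b]$. Fix $\eta>0$ such that $[a,a+\eta]$ and $[b-\eta,b]$ miss $E'$.

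Cover $E'\cap[a,b]$ by finitely many open intervals in $(a+\eta,b-\eta)$, each meeting $E'$, whose lengths $x_i$ make $\sum x_i^\delta$ as small as we please. After merging intervals, we may assume that their closures are disjoint. The rest of $[a,b]$ consists of the holes between them and two end intervals, each of length at least $\eta$.

Apply Proposition \ref{prop:JS} to the two end intervals together with any set $S$ of holes. This gives $\Pi(S)\ge\eta^2/(b-a)$. Lemma \ref{lem:gaps} now bounds $\sum x_i^\delta$ below independently of the cover, a contradiction.
\end{proof}

\begin{coro}\label{coro:small}
Let $K\subset\dg X$ be a closed set whose trace $E$ has zero $\delta$-dimensional measure. Then $K$ is minimally fillable if and only if $E$ has at least two points and $K$ is the suspension of $E$.
\end{coro}

\begin{proof}
Necessity follows from Proposition \ref{prop:osc} and Theorem \ref{theo:dimension}. Conversely, let $E$ be any nowhere dense closed set with at least two points. The flats $\partial D_J\times\RR$ over its gaps form a properly embedded minimal surface, whose boundary is the suspension of $E$.
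\end{proof}

\subsection{Examples}
We first show that $\delta$ is the exact threshold in Theorem \ref{theo:dimension} and Corollary \ref{coro:small}.

\begin{theo}\label{theo:sharp}
For every $s>\delta$ there is a connected, properly embedded, area-minimizing surface $\Sigma$ with $p^+\notin\dg\Sigma$ whose trace has Hausdorff dimension less than $s$.
\end{theo}

\begin{proof}
Work in the upper half-plane. Fix $\lambda\in(\sqrt2-1,1/2)$ such that $s'=\log2/\log(1/\lambda)<s$. The isometries $\sigma_0(z)=\lambda z$ and $\sigma_1(z)=\lambda z+1-\lambda$ generate a Cantor set $\Lambda\subset[0,1]$. For a word $\omega$ in $0$ and $1$, let $\sigma_\omega$ be the corresponding composition. Let $\Lambda_n$ be the union of the intervals $\sigma_\omega[0,1]$ with $|\omega|=n$.

\emph{Step 1: a quadrilateral.} Choose a point $m$ with real part $1/2$ inside the ideal quadrilateral with vertices $0,\lambda,1-\lambda,1$. For small $\eta>0$, let $\gamma$ be the geodesic from $\eta$ through $m$, and let $\xi<1$ be its other end. Since $\lambda\eta<\eta<\lambda\xi<\xi$, there is a point $w\in\gamma$ with $\lambda w\in\gamma$. It tends to $0$ with $\eta$. As $|z|$ is monotone along $\gamma$, the point $w$ lies strictly between $\lambda w$ and $m$.

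Let $w'=1-\bar w$ and $\Delta=[w,w']\subset D_{[0,1]}$. As $\eta\to0$, the points
\[
\sigma_0(w),\quad\sigma_0(w'),\quad\sigma_1(w),\quad\sigma_1(w')
\]
tend to $0,\lambda,1-\lambda,1$. So they span a convex quadrilateral $Q$ with $m$ in its interior. Then $w$, $w'$ by symmetry, and hence $\Delta$ lie in the interior of $Q$.

Two opposite sides of $Q$ are $\sigma_0\Delta$ and $\sigma_1\Delta$. Their total length, minus that of the other two sides, tends to $2\log(\lambda^2/(1-2\lambda))>0$. Fix $\eta$ small. The Jenkins--Serrin theorem gives a solution $v$ on $Q$ equal to $0$ on $\sigma_0\Delta\cup\sigma_1\Delta$ and to $+\infty$ on the other sides. Put $M=\max_\Delta v$. Comparison with $c-v\circ\sigma_\omega^{-1}$ shows that every entire solution $u$ satisfies
\begin{equation}\label{eq:step}
u\ge c\ \text{ on }\sigma_{\omega0}\Delta\cup\sigma_{\omega1}\Delta\quad\Longrightarrow\quad u\ge c-M\ \text{ on }\sigma_\omega\Delta .
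\end{equation}

\emph{Step 2: a limit of entire graphs.} Let $u_n$ be an entire solution whose boundary values lie in $[-n^2,0]$, vanish on $\Lambda_n$, and equal $-n^2$ outside the $\lambda^n$-neighborhood of $\Lambda_n$. By \eqref{eq:bdry}, $u_n$ is bounded below on the segments $\sigma_\omega\Delta$, $|\omega|=n$, uniformly in $n$. By \eqref{eq:step}, $u_n(w)\ge-M_1n$ for a constant $M_1>0$.

Put $r_0=2M_1/\log(1/\lambda)$, and let $p_n$ maximize $u_n(p)-r_0\dist(w,p)$. Since $u_n\le0$, we obtain
\[
u_n(p)-u_n(p_n)\le r_0\dist(p_n,p),\quad u_n(p_n)\ge-M_1n,\quad \dist(w,p_n)\le\tfrac n2\log\tfrac1\lambda .
\]
In particular $\operatorname{Im}p_n\ge\lambda^{n/2}\operatorname{Im}w$. Let $\tau_n$ be the real affine map taking $p_n$ to $i$, and put $v_n=u_n\circ\tau_n^{-1}-u_n(p_n)$. A subsequence of the graphs of $v_n$ converges to a properly embedded area-minimizing surface through $(i,0)$. Let $\Sigma$ be its component through that point. Then $t\le r_0\dist(i,p)$ on $\Sigma$, so $p^+\notin\dg\Sigma$.

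\emph{Step 3: the trace.} We may assume that $\tau_n\Lambda\cup\{\infty\}$ converges to a closed set $\Lambda_\infty$. Outside the $O(\lambda^{n/2})$-neighborhood of $\tau_n\Lambda$, the boundary values of $v_n$ are at most $M_1n-n^2$. By \eqref{eq:bdry}, $v_n\to-\infty$ locally uniformly on $D_J$ for each closed arc $J$ missing $\Lambda_\infty$. So the trace of $\Sigma$ lies in $\Lambda_\infty$.

By self-similarity, for $\varepsilon\le R$, the part of $\Lambda$ in any interval of length $R$ is covered by at most $C(R/\varepsilon)^{s'}$ intervals of length $\varepsilon$. This property is invariant under affine maps and passes to Hausdorff limits. Hence $\dim\Lambda_\infty\le s'$.
\end{proof}

\begin{exem}\label{ex:fat}
There are closed sets $E$ of almost full measure such that the only minimally fillable set with trace $E$ is the suspension.

Keep $\lambda$ as above. For each compact interval $I\subset\RR$ with rational endpoints, take the affine copy in $I$ of some $\Lambda_{n(I)}$. If the $n(I)$ are large enough, all these copies and the point $\infty$ lie in an open set of arbitrarily small measure. Let $E$ be its complement. It is nowhere dense, so its suspension is fillable.

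Suppose that a surface with trace $E$ has $Z^+\ne E$. Then there are a component with trace $E'$, and a rational interval $I$ missing $Z^+$, such that $E'$ has points both inside and outside $I$. The intervals of generation $n(I)$ in $I$ miss $E'$. If two sibling intervals miss $E'$, then so does the interval between them, since otherwise \eqref{eq:JS} would give $\lambda^2\le1-2\lambda$. Their parent therefore misses $E'$. By induction $I$ misses $E'$, a contradiction. The same argument applies to $Z^-$.
\end{exem}

\section{Minimally fillable sets on the geodesic boundary}

\begin{theo}\label{theo:main}
Let $K\subset\dg X$ be a nonempty closed set with trace $E$. There is a homeomorphism $f$ of $\partial\HH^2$ such that $f(K)$ is minimally fillable if and only if the following conditions hold.
\begin{enumerate}
\item[(A)] If $(q,r)\in K$, then $(q,r')\in K$ for all $r'$ between $0$ and $r$.
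\item[(B)] If $p^\pm\in K$, then $K$ contains some chamber $W^\pm(q)$.
\item[(C)] If $q$ is an isolated point of $E$, then for each sign, $K$ contains $W^\pm(q)$ and at least one other chamber $W^\pm(q')$.
\end{enumerate}
When these conditions hold, we have moreover:
\begin{enumerate}
\item[(i)] If the interior points and the isolated points of $E$ are together dense in $E$, and the number of isolated points is not one, then $K$ itself is minimally fillable.
\item[(ii)] If $E=\partial\HH^2$, then $K$ itself is the boundary of an entire minimal graph.
\item[(iii)] If $E$ has no isolated point, then some $f(K)$ is the boundary of a connected, properly embedded minimal surface.
\end{enumerate}
\end{theo}

The three conditions are invariant under $f$, and they are necessary by Proposition \ref{prop:osc} and Corollary \ref{coro:isolated}. The rest of this section is devoted to the constructions.

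Assume (A)--(C). Let $E_0$ be the closure of the set of isolated points of $E$, and let $P$ be the closure of $E\setminus E_0$. Then $E_0$ is nowhere dense, $K$ contains its suspension, and $P$ is perfect or empty. By Lemma \ref{lem:homeo}, after applying a homeomorphism we may assume that $P$ is empty, sparse, or the whole circle.

\subsection{Isolated points}

\begin{lemm}\label{lem:base}
There are a possibly empty, properly embedded minimal surface $\Sigma_0$, and a set $Y$ which is the union of $E_0$ and at most two points, with the following properties. The set $\dg\Sigma_0$ lies in $K$ and contains the suspension of $E_0$. Every point of $\partial\HH^2\setminus Y$ lies inside an arc $U$ such that $t$ is bounded on $\Sigma_0\cap(D_U\times\RR)$.
\end{lemm}

\begin{proof}
If $E_0$ is empty, take $\Sigma_0$ empty. If $E_0$ has at least two points, take the flats over its gaps.

Suppose that $E_0=\{q\}$, so that $P=E\setminus\{q\}$ is sparse. By (C) there are $q^\pm\in P$ with $W^\pm(q^\pm)\subset K$. Put $Y=\{q,q^+,q^-\}$. If $q^+=q^-$, the flat joining this point to $q$ will do.

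Otherwise, use upper half-plane coordinates with $q=\infty$ and $q^\pm=\pm1$. Let $\gamma^\pm$ be the geodesic from $q^\pm$ to $q$, and $\rho_\pm$ the distance to it. Put $A=A(P)$ and
\[
A'=\{t>T+h(\rho_+)\}\ \cup\ \{t<-T-h(\rho_-)\}\ \cup\bigcup_{J\text{ gap of }E}D_J\times\RR,
\]
where $h(0)=\infty$. These sets are concave and disjoint. A surface missing $A'$ has its geodesic boundary in $K$, and has the required boundedness property. By Corollary \ref{coro:isolated}, it suffices to find a properly embedded minimal surface which misses $A'$ and has $q$ in its trace.

Follow the geodesic from $q^-$ to $q^+$, with detours along the boundaries of the $2$-neighborhoods of the half-planes over the gaps of $P$. This gives a proper arc $c\subset V(P)\times\{0\}\subset A$ from $q^-$ to $q^+$.

For large $R$, form a closed curve $\beta_R$ by following a compact subarc of $c$ from near $q^-$ to near $q^+$, and then joining by geodesic segments the points
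\begin{gather*}
(1+\tfrac iR,0),\quad(1+\tfrac iR,R),\quad(1+iR,R),\quad(1+iR,T),\\
(-1+iR,-T),\quad(-1+iR,-R),\quad(-1+\tfrac iR,-R),\quad(-1+\tfrac iR,0).
\end{gather*}
We let the subarcs exhaust $c$. Then $\beta_R$ misses $A'$, and agrees with $c$ on any given compact set for large $R$. Let $\Gamma_R$ be an area-minimizing chain mod $2$ with boundary $\beta_R$. It misses $A'$ by the maximum principle. A subsequence converges in $X\setminus c$ to a properly embedded minimal surface. Let $\Gamma$ be the union of this limit with $c$.

Choose $a$ and $y_0$ so that $\conv P$ lies in $\{|\operatorname{Re}z|<a,\ \operatorname{Im}z<y_0\}$. Fix $y>y_0$. For large $R$ and much larger $y'$, the curve $\beta_R$ crosses the rectangle
\[
\{|\operatorname{Re}z|\le a,\ y\le\operatorname{Im}z\le y'\}\times\{0\}
\]
exactly once, transversally. So $\Gamma_R$ meets the boundary of this rectangle. The two lateral sides lie in $A'$, and the top side is far from $\Gamma_R$. Thus $\Gamma_R$, and hence $\Gamma$, meets the bottom side $s_y$.

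Consider the components of $\Gamma\setminus c$ whose closures miss $c$. If one of them meets some $s_y$, it has $q$ in its trace by Proposition \ref{prop:osc}(b), and we are done. Otherwise discard them all.

Each remaining component meets $A$. It cannot touch the boundary of one of the sets forming $A'$, since it would then lie in that boundary. So Lemma \ref{lem:barrier} gives a set $\Omega\supset\Gamma$ missing $A'$. Each $s_y$ meets both $\Omega$ and $A'$. Hence $\Sigma_0=\partial\Omega$ meets every $s_y$, and has $q$ in its trace.
\end{proof}

\subsection{Prescribing the slopes}

\begin{proof}[Proof of sufficiency and of \textup{(i)}]
If $P$ is empty, $\Sigma_0$ fills $K$. Otherwise choose a sequence $(q_n,r_n)$, every tail of which is dense in $\{(q,r)\in K:q\in P\}$. Choose $r_n'\ne0$ within $1/n$ of $r_n$.

The set $P\setminus Y$ is dense in $P$. So within $1/n$ of $q_n$ there are arbitrarily small open arcs $U_n$ which meet $P$ and over which $\Sigma_0$ has bounded height. Each contains a sparse subset of $P$. Lemma \ref{lem:sparse} gives a properly embedded minimal surface in $D_{U_n}\times[-T,T]$ with trace in $P$. Let $d_n$ be the distance from $o$ to its projection, and let $\Sigma_n$ be its vertical translate by $r_n'd_n$.

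By shrinking $U_n$ around a fixed point of $P\setminus Y$, we make $d_n$ as large as we wish. We can thus arrange inductively that $d_n\ge n$, and that the slab $|t-r_n'd_n|\le T$ misses the earlier slabs and the part of $\Sigma_0$ over $D_{U_n}$. Then $\Sigma=\bigcup_{n\ge0}\Sigma_n$ is a properly embedded minimal surface.

Each $\dg\Sigma_n$ lies in $K$. As $n\to\infty$, the points of $\Sigma_n$ satisfy $t/d(p)=\tau r_n+o(1)$ for some $\tau\in[0,1]$, while $p$ is within $o(1)$ of $q_n$ in the closed disk. Since $(q_n,\tau r_n)\in K$ by (A), we get $\dg\Sigma\subset K$.

At a point of $\Sigma_n$ with $d(p)=d_n$ we can take $\tau=1$. So $\dg\Sigma$ contains every $(q,r)\in K$ with $q\in P$. It also contains the suspension of $E_0$. By (B) and closedness it contains the poles of $K$, so $\dg\Sigma=K$.

The homeomorphism was used only in the case $E_0=\{q\}$, and to ensure that each open arc meeting $P$ contains a sparse subset of $P$. Under the hypothesis of (i) that case does not occur, and each such arc contains an arc of $P$.
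\end{proof}

\subsection{Connected surfaces}
We need to know that changing boundary values on a very short arc has little effect away from that arc, however large the change.

\begin{lemm}\label{lem:stable}
Let $u$ be the entire solution with smooth boundary values $\varphi$. Let $\varepsilon>0$, and let $N$ be a neighborhood of $q\in\partial\HH^2$ in $\overline{\HH^2}$. There is an open arc $J\ni q$, with $D_J\subset N$, such that the following holds. If $u'$ is an entire solution whose smooth boundary values equal $\varphi$ outside $J$, then $|u'-u|\le\varepsilon$ outside $N$.
\end{lemm}

\begin{proof}
Choose a closed arc $I$ around $q$ on which $|\varphi-\varphi(q)|\le\varepsilon/4$. Choose a much smaller arc $I'$ around $q$ with $D_{I'}\subset N$, and then a much smaller $J$. The set $F=I\setminus J$ is sparse, and $\theta_F$ is as small as we wish on $\partial D_{I'}$.

Slide $A(F)$ down from above the graph of $u'$. While its lowest level exceeds $\varphi(q)+\varepsilon/4$, no contact occurs at infinity. At a first interior contact, the graph would contain a component of the boundary of the translate. This is impossible, because each such component has a vertical tangent plane. Hence, with $g^{-1}$ taking values in $[0,T]$,
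\[
u'\le\varphi(q)+\varepsilon/4+T-g^{-1}(\theta_F)\le\varphi(q)+\varepsilon/2\quad\text{on }\partial D_{I'}.
\]
The corresponding lower bound holds, and both bounds also apply to $u$. So $|u'-u|\le\varepsilon$ on $\partial D_{I'}$, and the maximum principle gives the same inequality outside $D_{I'}$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Choose $(q_n,r_n)$ with every tail dense in $K\setminus\{p^\pm\}$. We construct entire solutions $u_n$ with boundary values $\varphi_n$, and points $p_n$, starting from $u_0=0$.

Given $u_{n-1}$, put $m_n=\max|\varphi_{n-1}|$. Choose a neighborhood $N_n$ of $q_n$ in the closed disk, of diameter less than $1/n$ and missing $p_1,\dots,p_{n-1}$, on which
\[
d(p)\ge n(1+m_n+|r_n|).
\]
Apply Lemma \ref{lem:stable} with $\varepsilon=2^{-n}$. Let $I_n$ be any closed arc such that the concentric arc $J_n$ of twice its length lies in the arc given by the lemma. Put $d_n=\dist(o,D_{J_n})$ and
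\[
\varphi_n=\varphi_{n-1}+r_nd_nb_n,
\]
where $b_n$ is smooth, $0\le b_n\le1$, $b_n=1$ on $I_n$, and $b_n=0$ outside $J_n$. Let $p_n\in D_{I_n}$ be the point at distance $2$ from $\partial D_{I_n}$ on the ray from $o$ to the midpoint of $I_n$. Then $d(p_n)=d_n+O(1)$.

By \eqref{eq:bdry}, $|u_n|\le m_n+h(1)$ at distance at least $1$ from $D_{J_n}$. At all other points $d(p)\ge d_n-1$, and $u_n$ is within $m_n$ of the interval between $0$ and $r_nd_n$. Also $|u_n(p_n)-r_nd_n|\le m_n+h(2)$. Therefore
\begin{equation}\label{eq:slopes}
\frac{u_n(p)}{d(p)}\in[0,1]\,r_n+O(1/n)\ \text{ on }N_n,\qquad\frac{u_n(p_n)}{d(p_n)}=r_n+O(1/n).
\end{equation}

The sets $N_n$ leave every compact subset of $\HH^2$, so $u_n$ converges locally uniformly to an entire solution $u$. Given $p$, let $n(p)$ be the last index with $p\in N_n$, or $0$ if there is none. Then $|u(p)-u_{n(p)}(p)|\le1$.

Consider a divergent sequence on the graph of $u$. If $n(p)$ stays bounded, then so does $u$, and the limit points lie on the equator. If $n(p)\to\infty$, they lie in $K$ by \eqref{eq:slopes} and (A). Since $n(p_n)=n$, the second part of \eqref{eq:slopes}, together with (B), shows that all of $K$ is attained.
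\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
By (ii) and Lemma \ref{lem:homeo}, we may assume that $E$ is sparse. Run the preceding construction with a sequence whose tails are dense in $\{(q,r)\in K:r\ge0\}$. Take for $I_n$ the small arc spanned by a sparse set $F_n\subset E$, given by Lemma \ref{lem:homeo}. We obtain an entire solution $u^+\ge0$ whose geodesic boundary lies in the union of $K$ and the equator.

The $u_n$ increase, so \eqref{eq:bdry} gives $u^+\ge r_nd_n-h(\rho)$ on $D_{I_n}$. On $\pr A(F_n)$ we have $\theta_{F_n}<\pi/4$, which implies $h(\rho)<1$. Thus the vertical translates of $A(F_n)$ by amounts in $[0,r_nd_n]$ lie below the graph of $u^++T+1$. The point $p_n$ belongs to $V(F_n)\subset V(E)$, so finitely many of these translates cover $\{p_n\}\times[0,r_nd_n]$. Make the same construction for $r\le0$, obtaining $u^-\le0$.

Let $A$ be the union of $A(E)$ and all the chosen translates, and let
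\[
A'=\{t>u^++T+1\}\ \cup\ \{t<u^--T-1\}\ \cup\bigcup_{J\text{ gap of }E}D_J\times\RR .
\]
These sets are concave and disjoint, and $A'$ is connected. Take $\Omega$ from Lemma \ref{lem:barrier}. One component $\Omega_0$ of $\Omega$ contains $V(E)\times\{0\}$ and all the vertical segments just described. A generic path from $\Omega_0$ to $A'$ crosses some component $\Sigma$ of $\partial\Omega$ an odd number of times. Since $X$ is simply connected, $\Sigma$ separates $\Omega_0$ from $A'$.

As $\Sigma$ misses $A'$, we have $\dg\Sigma\subset K$. The vertical line over $p_n$ meets $\Sigma$ at a height between $r_nd_n$ and $u^+(p_n)+T+1$, and similarly for $u^-$. By \eqref{eq:slopes} and (B), $\dg\Sigma=K$.
\end{proof}

\section{Open questions}
The remaining part of the problem of Kloeckner and Mazzeo is metric.

\begin{prob}
Among the sets satisfying (A)--(C), determine exactly which are minimally fillable. In particular, which Cantor sets in the equator are themselves minimally fillable?
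\end{prob}

Lemma \ref{lem:sparse} provides examples, while Theorem \ref{theo:dimension} and Example \ref{ex:fat} exclude others. The surfaces of Theorem \ref{theo:sharp} omit one pole, which suggests a second question.

\begin{prob}
Is $\delta$ still the optimal bound for surfaces whose boundary omits both poles?
\end{prob}

Finally, our fillings are usually disconnected when the trace has isolated points.

\begin{prob}
Does Theorem \ref{theo:main}(iii) hold without the assumption that $E$ has no isolated point?
\end{prob}

\end{document}
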